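# Clifford-deformed local stabilizer codes: 50% biased noise thresholds and their stability at finite bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several stabilizer codes tolerate pure dephasing up to an error rate of 50% once their qubits are rotated by suitable single-qubit Clifford gates. Known criteria can certify such a deformation at infinite bias, but they do not say when one exists. We prove that every family of stabilizer codes that is geometrically local in $D$ dimensions and has distance $d=\omega(\log n)$ admits one. It uses only Hadamard gates and is found by Gaussian elimination. At large finite bias $\eta$, the same deformation has threshold at least $\frac12-O(\eta^{-1/(2D)}\log\eta)$. For $d\ge(\log n)^{7D}$, a polynomial-time decoder attains both bounds. Without locality, a deformation with a 50% infinite-bias threshold exists whenever $k=o(d)$, and this condition cannot be relaxed to $k=O(d)$. For translation-invariant codes, one exists if and only if the rate vanishes. As an application, we prove the infinite-bias and finite-bias bounds for the linear and $XY$ tile codes with open or periodic boundaries, with no arithmetic condition on the lattice size.

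## I. Introduction

Phase flips are far more frequent than bit flips in many qubit platforms, and error correction can be designed around this asymmetry [1]. A Clifford deformation does so by permuting the Pauli axes of each qubit. It leaves the parameters $[[n,k,d]]$ and the supports of the checks unchanged, yet it can raise the threshold for pure dephasing to its maximum of 50%.

This value has been established for the $XY$ and XZZX surface codes [2,3], a deformed color code [4], and several three-dimensional codes [5]. It has also been found for random deformations of the surface code [6]. Deformations of other low-density parity-check (LDPC) codes perform well in simulations [7,8], and recent work searches for good deformations computationally [9,10].

The closest work to ours is by Das, Dhara, Medina, Pesah and Dua [11]. They prove a 50% threshold when the pure-$Z$ logical operators have weight $\Omega(n^\alpha)$ and either number $\exp(o(n^\alpha))$ or have a basis with controlled overlaps. For the tile codes of Ref. [12], they prove a 50% threshold for one deformation on a special set of periodic lattices, assuming Artin's conjecture to make that set infinite. Their evidence for the other tile-code deformations, for open boundaries and for finite bias is numerical.

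Two questions remain. Which codes possess a deformation with a 50% threshold? And does the threshold approach 50% as the bias grows? The second does not follow from the first, because at any finite bias a large code suffers extensively many $X$ and $Y$ errors.

In this work, we answer both questions for geometrically local codes of superlogarithmic distance. We first show that removing all pure-$Z$ stabilizers with Hadamard gates never hurts at infinite bias, and that it gives a 50% threshold whenever $k=o(d)$ (Theorem 1). Our main result (Theorem 3) drops the restriction on $k$ for local codes and extends to finite bias. For $d=\omega(\log n)$, the deformed family satisfies

$$
p_{\rm th}(\infty)=\tfrac12,\qquad p_{\rm th}(\eta)\ \ge\ \tfrac12-C\,\eta^{-1/(2D)}\ln\eta\quad(\eta\ge\eta_0). \tag{1}
$$

No symmetry, CSS structure or special boundary is needed. We then characterize the translation-invariant codes that can be deformed to a 50% threshold (Theorem 4), and prove Eq. (1) for the linear and $XY$ tile codes (Theorem 5).

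Several ingredients are known. The Hadamard step is the usual passage from the standard form of a stabilizer code to a graph code [13,14], and Cleve [13] used the standard form to relate $Z$ errors to a classical code. The union bound in Theorem 1 is that of Refs. [4,11]. The main new step is a local decoder for dephasing at any rate below $\frac12$. It builds on the observation that the boundary of a region without codewords determines its interior [15], and on ball growing [16]. The remaining errors are handled by adapting cluster counting [17] and renormalization decoding [18,19].

## II. 50% biased noise threshold for codes with $k=o(d)$

### A. Setting

We use the code-capacity model of Ref. [11]. Each qubit independently suffers a Pauli error with probabilities
$$
(p_X,p_Y,p_Z)=\frac{p}{\eta+2}\,(1,1,\eta),
$$
and $\eta=\infty$ means pure $Z$ noise. Throughout, $p<\frac12$ and
$$
\delta=\tfrac12-p,\qquad \varepsilon=p_X+p_Y\le 1/\eta .
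$$
The threshold $p_{\rm th}(\eta)$ of a family is the supremum of those $p_0$ for which the optimal failure probability $P_{\rm fail}$ tends to zero for all $p<p_0$.

We ignore phases, identify sets of qubits with binary vectors, and write $Z(c)$ and $X(c)$ for the corresponding operators. *Checks* are the chosen generators of the stabilizer group $\mathsf S$. A *logical operator* commutes with all checks and lies outside $\mathsf S$. We assume $k\ge1$ and write $d_Z\ge d$ for the least weight of a pure-$Z$ logical operator.

Let $z$ be the set of qubits that suffer a $Z$ error. For any fixed set $W$, Hoeffding's inequality gives
$$
\Pr\big(|z\cap W|\ge |W|/2\big)\le e^{-2\delta^2|W|}. \tag{2}
$$

### B. Removing the pure-$Z$ stabilizers

Let $\mathsf S_Z=\{v\in\mathbb F_2^n: Z(v)\in\mathsf S\}$. Gaussian elimination yields an *information set* $J$, that is, a set of qubits for which the restriction map $\mathsf S_Z\to\mathbb F_2^J$ is bijective. The *reduced deformation* $\mathsf S'$ is obtained by applying a Hadamard gate to every qubit of $J$. It does not depend on $p$ or $\eta$.

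**Lemma 1** (Reduced deformation).

(a) $\mathsf S'$ contains no pure-$Z$ operator except the identity, and it has exactly $2^k-1$ pure-$Z$ logical operators.

(b) At infinite bias, the optimal failure probability of $\mathsf S'$ is at most that of $\mathsf S$.

*Proof.* (a) A pure-$Z$ element of $\mathsf S'$ comes from an element $X(u)Z(v)\in\mathsf S$ with $u\subseteq J$ and $v\cap J=\varnothing$. This element commutes with the pure-$Z$ stabilizers, so $u\cdot v'=0$ for all $v'\in\mathsf S_Z$. The restriction of $v'$ to $J$ is arbitrary, so $u=0$. Then $v\in\mathsf S_Z$ vanishes on $J$, so $v=0$.

It follows that the $X$ parts of $n-k$ independent generators of $\mathsf S'$ are independent. The pure-$Z$ operators commuting with $\mathsf S'$ therefore form a space of dimension $k$.

(b) After undoing the Hadamard gates, the error is $X(z\cap J)Z(z\setminus J)$ acting on $\mathsf S$. The syndrome of $\mathsf S_Z$ reveals $z\cap J$, so the $X$ part can be removed exactly. Next, sample a fresh set $z'\subseteq J$ at rate $p$ and update the syndrome as though $Z(z')$ had occurred. Run the optimal decoder of $\mathsf S$ and multiply its output by $Z(z')$. Since $(z\setminus J)\cup z'$ is i.i.d. with rate $p$, this procedure succeeds as often as that decoder. ∎

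Part (b) applies to any starting deformation. Hence some deformation without pure-$Z$ stabilizers is optimal at infinite bias.

### C. 50% threshold bound

**Theorem 1** (Threshold bound for arbitrary stabilizer codes). At infinite bias, the reduced deformation of any $[[n,k,d]]$ stabilizer code satisfies
$$
P_{\rm fail}\le(2^k-1)\,e^{-2\delta^2d}.
$$
Every family with $k=o(d)$ therefore has a Hadamard deformation with a 50% infinite-bias threshold.

*Proof.* Output a lightest pure-$Z$ error with the observed syndrome. Failure requires a logical operator $Z(c)$ with $|z\cap c|\ge|c|/2$. There are $2^k-1$ candidates by Lemma 1(a), each with $|c|\ge d$. Apply Eq. (2) to each. ∎

### D. Zero rate alone is not sufficient

Let $h$ be the binary entropy. At infinite bias, every deformation of an $[[n,k]]$ code obeys the Shannon-type bound
$$
P_{\rm fail}\ge 1-\frac{n(1-h(p))+1}{k}. \tag{3}
$$
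To see this, use Lemma 1 to assume that there are no pure-$Z$ stabilizers. The decoder must then identify $z$ among $2^k$ candidates. The entropy of $z$ given the syndrome is at least $nh(p)-(n-k)$, so Fano's inequality gives Eq. (3).

**Proposition 1** (Sharpness of $k=o(d)$). For every $\kappa>0$, there is a zero-rate LDPC family with $d=\Omega(n^{1/4})$ and $k\le\kappa d$ for which no Clifford deformation has a 50% infinite-bias threshold.

*Proof.* For some $a>0$ and infinitely many $m$, there are LDPC codes on $m$ qubits with at least $am$ logical qubits and distance at least $am$ [20]. Encode each of their qubits in a fixed $[[t^2,1,t]]$ surface code with $t\ge 2/(a\kappa)$. Then adjoin a separate $[[m^4,1,m^2]]$ surface code.

The resulting family is LDPC, with $n=\Theta(m^4)$, $k\le2m$, and $d\ge atm$ for large $m$. The two blocks have independent errors, and the first has rate at least $a/t^2$. By Eq. (3), its failure probability stays bounded away from zero whenever $1-h(p)<a/t^2$. ∎

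## III. Geometrically local codes at infinite and finite bias

Theorem 1 gives no useful bound when $k\gg d$, and it does not cover finite bias. For local codes we overcome both limitations by decoding in two stages. The first removes the dense $Z$ noise using windows of constant size. The second corrects the rare windows in which the first stage fails.

### A. Setting

A code is *$(D,b,q)$-local* if its qubits occupy sites of $\mathbb Z^D/\Lambda$, with at most $q$ per site, and any two qubits of a check are at $\ell_\infty$ distance at most $b$. Here $D,b,q$ are positive integers and $\Lambda$ is any subgroup of $\mathbb Z^D$. This includes open, periodic and twisted boundaries.

We measure lengths with the metric $\rho(x,y)=\lceil\operatorname{dist}_\infty(x,y)/b\rceil$, in which checks have diameter at most 1. Let $B(x,r)$ be the set of qubits within distance $r$ of the site $x$. For integers $r,R\ge1$, we use two facts.

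- **Volume.** $|B(x,r)|\le V(r):=q(2br+1)^D$.
- **Packing.** At most $(2R/r+1)^D$ sites within distance $R$ of a given site can be pairwise more than $r$ apart.

For the second, lift the sites to a cube with $2bR+1$ points per side. Cut it into boxes with at most $br+1$ points per side. Each box contains at most one of the lifted sites.

**Definition 1** (Rigidity). A code is *$R$-rigid* if the identity is the only pure-$Z$ operator that is supported in a ball of radius $R$ and commutes with all checks. A family is *rigid* if, for each $R$, all sufficiently large members are $R$-rigid.

### B. Union bound over local witnesses

Fix an integer $r\ge1$, a $3r$-rigid code and a site $x$. Write
$$
B_j=B(x,j),\qquad A_j=B_j\setminus B_{j-1},\qquad \lambda=\ln\big(1+V(3r)\big).
$$
Note that $\lambda>\max(2,\ln r)$ and that $\lambda=O(\ln r)$ as $r\to\infty$.

A *local solution* is a set $c\subseteq B_{3r}$ such that $Z(c)$ commutes with every check supported in $B_{3r}$. Local solutions form a vector space. There can be many light ones near the edge of the ball, so a union bound over all of them is not useful. We sum instead over certain subsets of them, which we call *witnesses*.

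**Lemma 2** (Few witnesses suffice). There is a family $\mathcal W_x$ of subsets of $B_{3r}$, each of size at least $r$, such that:

(a) every local solution that meets $B_r$ contains a member of $\mathcal W_x$;

(b) at most $r\,e^{\lambda^2w/r}$ members of $\mathcal W_x$ have size $w$.

*Proof.* We first show that, for a local solution $c$ and $1\le j\le3r$,
$$
c\cap A_j=\varnothing\quad\Longrightarrow\quad c\cap B_j=\varnothing. \tag{4}
$$
A check that meets $B_{j-1}$ is supported in $B_j$. It commutes with $Z(c)$, and hence with $Z(c\cap B_j)$. If $c\cap A_j=\varnothing$, every other check is disjoint from $c\cap B_j$. Thus $Z(c\cap B_j)$ commutes with all checks, and rigidity gives Eq. (4). By linearity, $c\cap A_j$ determines $c\cap B_j$ for every local solution.

Let $\mathcal W_x$ consist of the sets $c\cap B_j$, where $c$ is a local solution, $2r<j\le3r$, and
$$
|c\cap B_j|\ge r,\qquad |c\cap A_j|\le\frac\lambda r\,|c\cap B_j| .
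$$
A member of size $w$ is determined by $j$ and a subset of $A_j$ of size at most $\lambda w/r$. There are $r$ choices of $j$ and at most $(1+V(3r))^{\lambda w/r}=e^{\lambda^2w/r}$ such subsets. This proves (b).

For (a), suppose $c$ meets $B_r$, and put $w_j=|c\cap B_j|$. By Eq. (4), $c$ meets every shell $A_j$ with $r<j\le3r$. Hence $w_j\ge r$ for $j\ge2r$. If none of the sets $c\cap B_j$ with $2r<j\le3r$ were a witness, each of these $r$ indices would satisfy
$$
w_{j-1}<(1-\lambda/r)\,w_j\le e^{-\lambda/r}w_j .
$$
This would give $w_{2r}<e^{-\lambda}V(3r)<1$, a contradiction. ∎

Call a set of qubits *light* if it contains strictly fewer than half of the elements of every $W\in\mathcal W_x$. The *local rule* at $x$ returns a light set $\hat z_x\subseteq B_{3r}$ for which $Z(\hat z_x)$ reproduces the observed syndrome on the checks supported in $B_{3r}$. If there is no such set, it returns $\varnothing$.

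Call $x$ *good* if $B_{3r}$ contains no $X$ or $Y$ error and $z\cap B_{3r}$ is light. Otherwise call it *bad*. This event depends only on the errors in $B(x,3r)$.

**Lemma 3** (Local decoding). If $x$ is good, then $\hat z_x$ agrees with $z$ on $B(x,r)$. If $\delta^2r\ge\lambda^2$, then
$$
\Pr(x\text{ is bad})\le\varepsilon V(3r)+r^2e^{-\lambda^2}.
$$

*Proof.* Let $x$ be good. Then $z\cap B_{3r}$ is an admissible output, so the rule returns a light set with the correct local syndrome. The sum $c=\hat z_x+(z\cap B_{3r})$ is a local solution. If $c$ met $B_r$, it would contain a witness $W$, and we would have
$$
|\hat z_x\cap W|+|z\cap W|=|W|.
$$
This is impossible because both sets are light.

An $X$ or $Y$ error occurs in $B_{3r}$ with probability at most $\varepsilon V(3r)$. By Eq. (2) and Lemma 2(b), the probability that $z\cap B_{3r}$ is not light is at most
$$
\sum_{w\ge r}r\,e^{\lambda^2w/r-2\delta^2w}
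\le\frac{r\,e^{-\delta^2r}}{1-e^{-\delta^2}}
\le\frac{2r}{\delta^2}\,e^{-\lambda^2}
\le r^2e^{-\lambda^2}.
$$
The last step uses $\delta^{-2}\le r/\lambda^2$ and $\lambda>2$. ∎

### C. Correcting the residual error

Set
$$
\theta=(4e\cdot7^D)^{-2\cdot13^D}.
$$
Choose $r_0$ so that $r^2e^{-\lambda^2}\le\theta/2$ for all $r\ge r_0$. This is possible because $\lambda>\ln r$.

**Theorem 2** (Failure bound for rigid codes). Let a $(D,b,q)$-local code be $3r$-rigid, and suppose that
$$
r\ge r_0,\qquad \delta^2r\ge\lambda^2,\qquad \varepsilon V(3r)\le\theta/2 . \tag{5}
$$
Then
$$
P_{\rm fail}\le 2n\cdot2^{-d/V(r)} .
$$
At infinite bias, $d$ may be replaced by $d_Z$.

*Proof.* **First stage.** Choose a maximal set $\mathcal N$ of occupied sites that are pairwise more than $r$ apart. By maximality, the qubits can be partitioned into *cells* $Q_x\subseteq B(x,r)$ with $x\in\mathcal N$. Apply $Z(\hat z_x\cap Q_x)$ for each $x\in\mathcal N$. By Lemma 3, the residual error $E$ acts only on cells of bad sites, and each site is bad with probability at most $\theta$. The syndrome of $E$ is known to the decoder.

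**Second stage.** Among the Pauli operators with this syndrome, apply one, $F$, that touches the fewest cells.

Join $x,y\in\mathcal N$ when $\rho(x,y)\le2r+1$. Two cells that meet a common check are joined, and the packing bound shows that the graph has degree at most $7^D$.

Suppose that $EF$ is a logical operator. Split the cells it touches into connected components. No check meets two components, so the restriction of $EF$ to each component commutes with all checks. For at least one component $\Gamma$, this restriction $P$ is a logical operator. In particular, $|\Gamma|\ge d/V(r)$.

The operator $FP$ has the same syndrome as $F$. It agrees with $E$ on $\Gamma$ and with $F$ elsewhere. By the minimality of $F$, the error $E$ touches at least as many cells of $\Gamma$ as $F$ does. Every cell of $\Gamma$ is touched by $E$ or $F$, so at least half of the sites in $\Gamma$ are bad.

**Counting.** By the packing bound, any $t$ sites of $\mathcal N$ include at least $t/13^D$ that are pairwise more than $6r$ apart. The events that these sites are bad are independent. A fixed set of $m$ sites is therefore at least half bad with probability at most
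$$
2^m\theta^{m/(2\cdot13^D)}=(2e\cdot7^D)^{-m}.
$$
In a graph of degree at most $\Delta$, each vertex lies in at most $(e\Delta)^m$ connected sets of size $m$. Hence
$$
P_{\rm fail}\le n\sum_{m\ge d/V(r)}(e\cdot7^D)^m(2e\cdot7^D)^{-m}\le2n\cdot2^{-d/V(r)}.
$$

At infinite bias, $E$ is a pure-$Z$ operator. We then minimize over pure-$Z$ corrections only, so that $P$ is pure $Z$ and has weight at least $d_Z$. ∎

### D. Threshold bound at infinite and finite bias

**Theorem 3** (Threshold bound for local codes). For each $(D,b,q)$ there are constants $C$ and $\eta_0$ with the following property. Consider any family of $(D,b,q)$-local stabilizer codes with $d=\omega(\log n)$. Its reduced deformation is rigid, and every rigid deformation of the family satisfies the following.

(a) At infinite bias, $P_{\rm fail}\le e^{-\Omega(d)}$ for every $p<\frac12$.

(b) At each bias $\eta\ge\eta_0$, $P_{\rm fail}\le e^{-\Omega(d)}$ for every
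$$
p\le\tfrac12-C\,\eta^{-1/(2D)}\ln\eta .
$$

(c) For fixed $p$ and $\eta$ as in (a) or (b), a polynomial-time decoder fails with probability at most $n\exp(-\Omega(d^{1/(6D)}))$.

Part (a) also holds for any rigid local family with $d_Z=\omega(\log n)$, with $d_Z$ in place of $d$.

*Proof.* By Lemma 1(a), every nonidentity pure-$Z$ operator commuting with the reduced deformation is logical, and so has weight at least $d$. The reduced deformation is therefore $R$-rigid as soon as $d>V(R)$.

For (a), we have $\varepsilon=0$. Since $\lambda^2/r\to0$, some fixed $r$ satisfies Eq. (5).

For (b), let $r$ be the largest integer with $V(3r)\le\theta\eta/2$. The last condition of Eq. (5) holds because $\varepsilon\le1/\eta$. Moreover, $r=\Theta(\eta^{1/D})$ and $\lambda=O(\ln\eta)$. For suitable $C$ and $\eta_0$, this gives $r\ge r_0$ and
$$
\lambda/\sqrt r\le C\,\eta^{-1/(2D)}\ln\eta\le\delta .
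$$

In both cases $r$ is independent of $n$. Theorem 2 thus applies to all large members of the family, and its prefactor $2n$ is absorbed because $d=\omega(\log n)$. The same reasoning gives the statement about $d_Z$. Part (c) is proved in Appendix A. ∎

The theorem also covers codes that need not be local in two or three dimensions. We use the embedding of Ref. [21].

**Corollary 1** (Abelian two-block codes). Every family of abelian two-block group algebra codes with bounded check weight and $d=\omega(\log n)$ has a Hadamard deformation satisfying Eq. (1). This includes generalized and bivariate bicycle codes whose exponents grow with $n$.

*Proof.* Such a code has two qubits for each element of an abelian group $G$. Its checks act on sites $\{g+g_i\}_{i\le w}$ or $\{g-g_i\}_{i\le w}$, for $g\in G$ and fixed $g_1,\dots,g_w$. Sending the $i$th basis vector to $g_i$ identifies each coset of $\langle g_1,\dots,g_w\rangle$ with a quotient of $\mathbb Z^w$. Placing the cosets along one further axis makes the code $(w+1,1,2)$-local. ∎

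*Remark on the rate of approach.* A power law in Eq. (1) is unavoidable. Cerf [22] constructs a cloner whose two outputs both undergo a given Pauli channel whenever
$$
p+\sqrt{p_Xp_Y}+\sqrt{p_Yp_Z}+\sqrt{p_Zp_X}=\tfrac12 .
$$
Reliable decoding at that point would clone a logical qubit. Every code family therefore satisfies
$$
p_{\rm th}(\eta)\le\frac{\eta+2}{2(\eta+2\sqrt\eta+3)}=\tfrac12-(1-o(1))\,\eta^{-1/2}.
$$

## IV. Translation-invariant codes and tile codes

The reduced deformation is usually irregular. We now show that a translation-invariant (TI) code can be made rigid without enlarging its unit cell, and then apply the resulting criterion to tile codes.

### A. Translation-invariant deformations

A TI code has $q$ qubits on each site of $\mathbb Z^D$, and its checks are the translates of finitely many generators of range at most $b$. We use the polynomial formalism of Ref. [23]. A finitely supported Pauli operator is a vector $u=(u_X|u_Z)$ of $2q$ Laurent polynomials over $\mathbb F_2$ in $D$ variables. A bar denotes inversion of all variables. The coefficients of
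$$
\langle u,v\rangle=\bar u_X\cdot v_Z+\bar u_Z\cdot v_X
$$
record which translates of $u$ anticommute with $v$.

Let $\mathcal K$ be the field of rational functions in these variables, and let $M\subseteq\mathcal K^{2q}$ be the span of the generators. The form is nondegenerate and $M\subseteq M^\perp$, so $\dim M\le q$. The code is *topological* if every finitely supported operator commuting with all checks is a product of checks.

We place the code on the torus $(\mathbb Z/L\mathbb Z)^D$. Sizes with $k=0$ have $P_{\rm fail}=0$ and need no argument.

**Lemma 4** (Rank criterion).

(a) If the $X$ parts of the generators have rank $q$ over $\mathcal K$, then the family is rigid and $d_Z\ge L/(2b)$.

(b) If the code is topological, then $d\ge L/(2b)$.

*Proof.* Take an operator on the torus that commutes with all checks and lies in a ball of radius $R$, with $2b(R+1)<L$. The projection from $\mathbb Z^D$ is injective on a ball of radius $R+1$. The operator therefore lifts to a finitely supported operator on $\mathbb Z^D$ that commutes with all checks.

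Under the hypothesis of (a), a pure-$Z$ lift $(0|v)$ satisfies $\bar u_X\cdot v=0$ for a spanning set of vectors $\bar u_X$. So $v=0$, which proves rigidity. Under the hypothesis of (b), the lift is a product of checks, and hence so is the original operator.

A lightest logical operator, or a lightest pure-$Z$ one, has a support that is connected through checks. If its weight is $w$, it lies in a ball of radius $w-1$. In either case, $2bw<L$ would contradict the previous paragraph. ∎

**Theorem 4** (Characterization for TI codes). For a TI code on tori of side $L\to\infty$, the following are equivalent.

1. The rate $k/n$ tends to zero.
2. $\dim M=q$.
3. Applying Hadamard gates to a fixed subset of each unit cell gives $P_{\rm fail}\le e^{-\Omega(L)}$ at infinite bias, for every $p<\frac12$.
4. Some Clifford deformation has a 50% infinite-bias threshold.

Every topological TI code satisfies these conditions, and its unit-cell deformation can be chosen to satisfy Eq. (1).

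*Proof.* (1)⇒(2). Suppose $\dim M<q$. Then $\dim M^\perp>q$, so there are $u,v\in M^\perp$ with $\langle u,v\rangle\ne0$. Clearing denominators and translating $u$ gives two anticommuting, finitely supported operators that commute with all checks. The torus holds $\Omega(L^D)$ disjoint translates of this pair, so $k=\Omega(n)$.

(2)⇒(3). Choose an information set $J\subseteq\{1,\dots,q\}$ for the $\mathcal K$-space $\{v:(0|v)\in M\}$. Apply Hadamard gates at the positions $J$ of every unit cell. The argument of Lemma 1(a), with $\bar u\cdot v'$ in place of $u\cdot v'$, shows that the deformed span contains no nonzero pure-$Z$ vector. Its projection onto the $X$ part is thus injective and has rank $q$. Lemma 4(a) and the last statement of Theorem 3 give (3).

The implication (3)⇒(4) is immediate, and (4)⇒(1) follows from Eq. (3).

Finally, the anticommuting pair above cannot consist of products of checks, so a topological code satisfies (2). The deformation just constructed is rigid, and Lemma 4(b) gives $d=\Omega(L)$. Theorem 3 then gives Eq. (1). ∎

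### B. Tile code families

The weight-six tile code studied in Ref. [11] has a horizontal qubit and a vertical qubit at each site. Its checks act at the following offsets from their anchor [12].

| Check | Horizontal qubits | Vertical qubits |
|---|---|---|
| $X$ | $(0,0),(2,1),(2,2)$ | $(0,2),(1,2),(2,0)$ |
| $Z$ | $(0,2),(1,0),(2,0)$ | $(0,0),(0,1),(2,2)$ |

The periodic code uses all anchors of an $L\times L$ torus. The open code has sites $[0,L-1]^2$, with $X$ anchors in $[0,L-3]\times[-2,L-1]$ and $Z$ anchors in $[-2,L-1]\times[0,L-3]$. Its checks are truncated to the available qubits. Both families are $(2,2,2)$-local.

The *linear* deformation applies a Hadamard gate to each vertical qubit. The *$XY$* deformation exchanges $Y$ and $Z$ on every qubit.

**Theorem 5** (Tile codes). The linear and $XY$ tile codes, with open or periodic boundaries, satisfy Eq. (1) with $D=2$ as $L\to\infty$ through all integers. In the ranges of Theorem 3, $P_{\rm fail}\le e^{-\Omega(L)}$.

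*Proof.* By Theorem 3, it suffices to prove rigidity and $d=\Omega(L)$. Appendix B does this for open boundaries. For periodic boundaries, put
$$
f=1+x^2y+x^2y^2,\qquad g=y^2+xy^2+x^2 .
$$
The $X$ and $Z$ checks have supports $(f,g)$ and $x^2y^2(\bar g,\bar f)$. Up to monomial row factors, the $X$ parts of the linear and $XY$ codes are
$$
\begin{pmatrix}f&0\\0&\bar f\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}f&g\\ \bar g&\bar f\end{pmatrix}.
$$
The first has determinant $f\bar f\ne0$. The second has determinant $f\bar f+g\bar g$, which is nonzero because $x^2y^2$ occurs in $f\bar f$ but not in $g\bar g$. Lemma 4(a) gives rigidity.

The polynomial $x^2f(x^{-1},y)=x^2+y(1+y)$ is irreducible by Eisenstein's criterion at $y$, so $f$ is irreducible. The exponents of $f$ and $g$ span the same ranges, so $f$ could divide $g$ only if $g/f$ were a monomial, which it is not. Hence $f$ and $g$ are coprime.

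A finitely supported $Z$-type operator $(a_{\rm h},a_{\rm v})$ commutes with all $X$ checks exactly when $\bar fa_{\rm h}=\bar ga_{\rm v}$. By coprimality it is then a multiple of $(\bar g,\bar f)$, that is, a product of $Z$ checks. The same argument applies to $X$-type operators. The code is thus topological, and Lemma 4(b) gives $d\ge L/4$. ∎

For the periodic linear code at infinite bias, this removes both the conditions on $L$ and the use of Artin's conjecture in Ref. [11].

## V. Conclusion

A 50% dephasing threshold is available to every geometrically local stabilizer code of superlogarithmic distance, and to every stabilizer code with $k=o(d)$. In both cases it suffices to remove the pure-$Z$ stabilizers with Hadamard gates. For local codes, the finite-bias threshold of the same deformation approaches 50% as a power of the bias. For translation-invariant codes, zero rate is both necessary and sufficient for a 50% infinite-bias threshold.

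These results are asymptotic and concern the code-capacity model. The constants are far too large to predict performance at experimental biases. The exponent $1/(2D)$ does not match the value $1/2$ allowed by no-cloning. We also do not prove the random-deformation phase diagram of Ref. [11], or classify nonlocal LDPC families with $k=\Omega(d)$.

## Appendix

### A. Proof of the threshold bound for a polynomial-time decoder

We prove Theorem 3(c). Keep the first stage of Theorem 2, which evaluates at most $n$ rules of constant size. Replace the second stage by a version of the decoder of Ref. [18]. We give the analysis because the residual errors are correlated.

**Decoder.** Locate each check at one of its qubits, and put $R_j=10r\cdot40^j$. Run levels $j=0,1,\dots$ as long as $V(3R_j)<n$. At level $j$:

1. Group the violated checks into components by joining those at distance at most $3R_j$.
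2. For each component, choose a check $s$ in it. By Gaussian elimination, seek a Pauli operator on $B(s,3R_j)$ whose syndrome is exactly that component.
3. Apply one such operator for each component that has one.

There are $O(\log n)$ levels, so the running time is polynomial.

**Sparsity of the bad sites.** Let $\mathcal G_0\subseteq\mathcal N$ be the set of bad sites, and define
$$
\mathcal G_{j+1}=\{x\in\mathcal G_j:\ R_j<\rho(x,y)\le10R_j\text{ for some }y\in\mathcal G_j\}.
$$
By induction, the event $x\in\mathcal G_j$ depends only on errors in $B(x,R_j/2)$. For two sites more than $R_j$ apart, these events are therefore independent. Put $\pi_j=\max_x\Pr(x\in\mathcal G_j)$. The packing bound gives
$$
\pi_{j+1}\le(201\cdot40^j)^D\,\pi_j^2 .
$$
The numbers $u_j=(8040\cdot40^j)^D\pi_j$ then satisfy $u_{j+1}\le u_j^2$, and $u_0\le8040^D\theta\le\frac12$. Hence
$$
\Pr(\mathcal G_j\ne\varnothing)\le n\,2^{-2^j}. \tag{6}
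$$

**Correctness.** Let $T$ be the least nonnegative integer with $V(3R_T)\ge d$. We claim that after $j\le T$ levels the error is, up to a stabilizer, supported within $R_j/10$ of $\mathcal G_j$. The first stage ensures this for $j=0$.

Assume the claim for some $j<T$, and let $E$ be such a representative of the error. For $x\in\mathcal G_j\setminus\mathcal G_{j+1}$, define the *island* of $x$ as the set of points of $\mathcal G_j$ within $R_j$ of $x$. All other points of $\mathcal G_j$ are more than $10R_j$ from $x$, so two islands either coincide or are disjoint.

Let $E_x$ be the part of $E$ within $R_j/10$ of this island. It is supported within $1.1R_j$ of $x$, and its violated checks lie within $1.2R_j$ of $x$. All other violated checks are more than $9.8R_j$ from $x$.

If $E_x$ violates no check, it is a stabilizer, since its weight is below $d$. Otherwise its violated checks form exactly one component, and $E_x$ lies in $B(s,3R_j)$ for the chosen check $s$. The decoder therefore finds a correction. Its product with $E_x$ commutes with all checks and has weight at most $V(3R_j)<d$, so it is a stabilizer.

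The part of $E$ belonging to no island lies within $R_j/10$ of $\mathcal G_{j+1}$. Every remaining correction lies within $3R_j$ of a check violated by that part, and hence within $3.2R_j\le R_{j+1}/10$ of $\mathcal G_{j+1}$. This proves the claim.

If $\mathcal G_T=\varnothing$, the error is a stabilizer after $T$ levels, and later levels do nothing. For fixed $r$, the definition of $T$ gives $40^{TD}=\Omega(d)$. Since $40<2^6$, we have $2^T=\Omega(d^{1/(6D)})$. Equation (6) completes the proof. ∎

### B. Proof of rigidity and distance for open tile codes

We work in the undeformed CSS frame. Call an operator *narrow* if its support has $\ell_\infty$ diameter less than $L-3$. A narrow operator avoids either the first two or the last two columns, and likewise for rows. A ball of $\rho$-radius $R$ has $\ell_\infty$ diameter at most $4R$. To prove rigidity, it thus suffices to show that every nonidentity narrow operator of the relevant type violates a check.

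**Linear deformation.** A pure-$Z$ operator of the deformed code is $Z(a_{\rm h})X(a_{\rm v})$ in the CSS frame, with $a_{\rm h}$ on horizontal qubits and $a_{\rm v}$ on vertical qubits. The $X$ checks detect only $a_{\rm h}$, and the $Z$ checks detect only $a_{\rm v}$.

Suppose $a_{\rm h}\ne\varnothing$.

- If it avoids the last two columns, take a rightmost point $(x,y)$ and the $X$ check anchored there.
- If it avoids the first two columns, take the lowest point $(x,y)$ of its leftmost column and the $X$ check anchored at $(x-2,y-2)$.

Suppose $a_{\rm v}\ne\varnothing$.

- If it avoids the last two rows, take a topmost point $(x,y)$ and the $Z$ check anchored there.
- If it avoids the first two rows, take a lowest point $(x,y)$ and the $Z$ check anchored at $(x-2,y-2)$.

In each case the check belongs to the code and meets the relevant set only at $(x,y)$, so it is violated.

**$XY$ deformation.** A pure-$Z$ operator is now a product of $Y$ operators in the CSS frame. At each corner of the $3\times3$ box, the $X$ tile contains exactly one of the two qubits and the $Z$ tile contains exactly the other.

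Put $i=0$ if the operator avoids the last two columns, and $i=2$ otherwise. Define $j$ in the same way using rows. Choose a site $(x,y)$ of the support that maximizes $(1-i)x+(1-j)y$. The anchor $(x-i,y-j)$ lies in $[0,L-3]^2$, so it carries both checks. Their box meets the support only at its corner $(x,y)$. At least one of the two checks is therefore violated.

**Distance.** We remove columns or rows one at a time; see Ref. [24] for a general analysis of the logical operators of tile codes.

Describe a side of a tile by its horizontal and vertical polynomials $(\phi,\psi)$ in the coordinate $t$ along that side. The left, right, bottom and top sides of the $X$ tile are
$$
(1,t^2),\qquad(t+t^2,1),\qquad(1,t^2),\qquad(t^2,1+t).
$$
Write $\phi^*=t^2\phi(1/t)$. If a side of one tile is $(\phi,\psi)$, the opposite side of the other tile is $(\psi^*,\phi^*)$. All eight pairs are coprime and have maximum degree 2.

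Consider a $Z$-type operator that commutes with all checks and avoids the last two columns. Let its rightmost occupied column be $x$, with polynomials $(a_{\rm h},a_{\rm v})$ of degree at most $L-1$. The $X$ checks anchored in column $x$ meet the operator only through their left side $(\phi,\psi)$. Commutation with all of them says that $a_{\rm h}\phi^*=a_{\rm v}\psi^*$. By coprimality,
$$
(a_{\rm h},a_{\rm v})=u\,(\psi^*,\phi^*),\qquad \deg u\le L-3 .
$$
Multiply by the $Z$ checks anchored at $(x-2,y)$, for each monomial $t^y$ of $u$. This clears column $x$ and changes nothing to its right. Repeating the step shows that the operator is a stabilizer.

If the operator avoids the first two columns, clear its leftmost column $x$ in the same way, using the $X$ checks anchored in column $x-2$ and the $Z$ checks anchored in column $x$. For $X$-type operators, exchange the two check types and use rows in place of columns.

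The $X$ and $Z$ parts of a logical operator of a CSS code separately commute with all checks, so no logical operator is narrow. A lightest logical operator is connected through checks and so has $\ell_\infty$ diameter at most $2(d-1)$. Therefore $d\ge(L-1)/2$, which completes the proof of Theorem 5. ∎
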